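\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\DD{\mathcal{D}}
\def\ZZ{\mathcal{Z}}
\def\FFF{\mathsf{F}}
\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\id{\mathbf{1}}
\def\cl{\mathrm{cl}}
\def\fin{\mathrm{fin}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
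\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Fock structure in arbitrary dimension]{Fock structure of Boolean algebras of type I factors in arbitrary dimension and without a unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture of Araki and Woods that the factorizable vectors of a complete Boolean algebra of type I factors are total, known so far for separable Hilbert spaces, is proved in every dimension. It is enough that the Boolean algebra be $\sigma$-complete as an ordered set. This is deduced from a structure theorem for arbitrary Boolean algebras of type I factors: the closed span of the factorizable vectors consists precisely of the vectors whose Schmidt coefficients have uniformly small tails over all cuts, and it is an orthogonal sum of Fock spaces. The property of being of Fock type is characterized without reference to a unit.
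\end{abstract}

\keywords{Factorization; type I factor; factorizable vector; Fock space; Schmidt decomposition; product test; Boolean algebra.}
\subjclass[2020]{Primary: 46L53. Secondary: 46L10, 81P40.}
\maketitle

\section{Introduction}

\subsection{Motivation, aims, earlier work}
Araki and Woods \cite{AW} initiated the classification of complete Boolean algebras of type I factors. Each member of such an algebra splits the underlying Hilbert space into a tensor product of two, and a non-zero vector is factorizable if it is an elementary tensor for all these splittings at once. They identified the atomic algebras with incomplete tensor products, and the atomless ones with symmetric Fock spaces, the latter on condition that the factorizable vectors be total. That this condition always holds is their conjecture \cite[p.~210]{AW}; see also the introduction of \cite{Ts}.

The parallel problem for Boolean algebras of $\sigma$-fields, due to Feldman \cite{Fe}, was solved by Tsirelson \cite{Ts} for probabilities with separable $\mathrm{L}^2$. Vidmar \cite[Theorem~6.2]{Vi} then proved the Araki--Woods conjecture for separable Hilbert spaces. He first produces one factorizable vector, the unit, and then carries Tsirelson's spectral theory over to factorizations with a unit, obtaining several characterizations of their being of Fock type \cite[Theorem~5.2]{Vi}. Whether separability can be dispensed with is left open there (see the comment following \cite[Proposition~6.1]{Vi}). Some completeness is certainly needed, since there are type I factorizations with no factorizable vectors at all \cite[p.~91]{TV}.

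In this paper we remove separability, and we do without a unit. We also determine the closed span of the factorizable vectors of \emph{every} type I factorization. As a result completeness can be relaxed to a purely order-theoretic condition, which strengthens \cite[Theorem~6.2]{Vi} in the separable case as well.

The unit is replaced by a second copy of the Hilbert space. Exchanging the two copies of a tensor factor gives a unitary, and these partial flips commute. For finitely many factors they underlie the product test of quantum information theory \cite{MKB,HM,SW,BJW}, from which we borrow an inequality of Soleimanifar and Wright \cite{SW}. Several other ideas have a history. Reading a multiplicative family of projections as a random set, and probing it with sparse random elements of the Boolean algebra, comes from Tsirelson \cite{Ts} (see also \cite{Li}). Factorizable vectors were obtained as weak limits already in \cite[Section~6]{AW}. The exponential map is that of \cite{TV,Vi}. Our final diagonal argument is modelled on those used for the cofinality of Boolean algebras \cite{Ko,Co}. The classification theorems of \cite{AW,Ts,Vi} are not used in the proofs.

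\subsection{Outline of results}
Let $\FFF$ be a type I factorization of a Hilbert space $\HH$ of any dimension, and let $\HH_\cl$ be the closed linear span of its factorizable vectors. For $x\in\FFF$ let $d_k(\psi;x)$ be the distance from $\psi\in\HH$ to the sums of $k$ elementary tensors of the splitting determined by $x$. Theorem~\ref{thm:structure} asserts, under no further assumption, that
\begin{quote}
$\dist(\psi,\HH_\cl)=\lim_{k\to\infty}\sup_{x\in\FFF}d_k(\psi;x)$ for all $\psi\in\HH$, and $\HH_\cl$ is an orthogonal sum of ``sectors'', on each of which $\FFF$ compresses to a factorization of Fock type.
\end{quote}
So approximation by elementary tensors for each splitting separately, if it is uniform, implies approximation by vectors that are elementary for all splittings simultaneously. From this we derive in Theorem~\ref{thm:main} and Corollary~\ref{cor:AW} that
\begin{quote}
the factorizable vectors are total whenever $\FFF$ is $\sigma$-complete as an abstract Boolean algebra, or merely has the countable separation property; and $\FFF$ is complete in the sense of Araki and Woods iff it is isomorphic to a Fock factorization.
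\end{quote}
In the first assertion the suprema in $\FFF$ need not be the generated von Neumann algebras. Under its hypothesis $\FFF$ is moreover of Fock type if $\dim\HH<2^{\aleph_0}$, and this bound is sharp.

Theorem~\ref{thm:fock} characterizes Fock type in general. For instance, it holds iff every disjoint sequence in $\FFF$ has a subsequence generating a type I factor. We also obtain a dimension-free approximation theorem for finite tensor products, a version of the conjecture for tensor splittings of factors of any type, and a negative answer to \cite[Question~3.4]{Vi}.

\subsection{Structure of the article}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:spectrum} develops the spectral theory of the flips and defines the sectors, whose structure is found in Section~\ref{sec:sectors}. Section~\ref{sec:characterization} characterizes Fock type. Section~\ref{sec:complete} proves the conjecture and gives the complements just mentioned.

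\subsection{General notation, conventions}
Hilbert spaces are complex and inner products are linear in the second argument. $\BB(\KK)$ is the algebra of bounded operators on $\KK$, and $\id$ is an identity operator. Limits of operators are strong unless stated otherwise. In a Boolean algebra $x\backslash y:=x\land y'$, $\triangle$ is the symmetric difference, and $x,y$ are disjoint if $x\land y=0$. A partition of $x$ is a finite set of pairwise disjoint non-zero elements, its cells, with join $x$. Partitions are directed by refinement, and $\lim_P$ is the limit along this direction. Elements of a Boolean algebra are identified with clopen subsets of its Stone space when convenient.

\section{Factorizations, their cuts and the Fock examples}\label{sec:setting}

\subsection{Factorizations and factorizable vectors}
We use the terminology of \cite{Vi}. The join $\lor$ of a family of von Neumann algebras is the von Neumann algebra it generates.

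\begin{definition}
A type I factorization of a non-zero Hilbert space $\HH$ is a set $\FFF$ of type I factors on $\HH$ that is a Boolean algebra under intersection, join and commutant, with $0=\CC\id$ and $1=\BB(\HH)$. It is complete if it contains the join of each of its subfamilies. It has the countable separation property if, whenever $A,B\subset\FFF$ are countable and $a\land b=0$ for all $a\in A$, $b\in B$, there is $c\in\FFF$ with $a\leq c$ and $b\leq c'$ for all $a\in A$, $b\in B$. Isomorphism of factorizations means unitary equivalence.
\end{definition}

If countable subsets of $\FFF$ have suprema in the ordered set $\FFF$, then $\FFF$ has the countable separation property: take $c=\sup A$. This applies in particular when $\FFF$ is complete.

\begin{center}
\fbox{From now on $\FFF$ is a type I factorization of $\HH$; the dimension of $\HH$ is arbitrary.}
\end{center}

Each $x\in\FFF$ determines a splitting (a cut) $\HH=\HH_x\otimes\HH_{x'}$ with $x=\BB(\HH_x)\otimes\id$. We identify $x$ with $\BB(\HH_x)$, and ranks of projections of $x$ refer to $\HH_x$. For a partition $P$ of $x$ we have $\HH_x=\otimes_{p\in P}\HH_p$. The set $\FFF_x:=\{y\in\FFF:y\leq x\}$ is a type I factorization of $\HH_x$, so all that we prove for $\FFF$ applies to $\FFF_x$.

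\begin{definition}
A non-zero $v\in\HH$ is factorizable if it is an elementary tensor of $\HH_x\otimes\HH_{x'}$ for all $x\in\FFF$. If $\Vert v\Vert=1$ we write $v=v_x\otimes v_{x'}$ with norm one factors. The closed linear span of the factorizable vectors is $\HH_\cl$. The projection onto the corresponding subspace of $\HH_x$, for $\FFF_x$, is $C_x\in x$.
\end{definition}

For disjoint $x,y$ the factorizable vectors of $\FFF_{x\lor y}$ are exactly the tensor products of those of $\FFF_x$ with those of $\FFF_y$. Hence $C_{x\lor y}=C_xC_y$.

\subsection{Schmidt coefficients}
For $\psi\in\HH$ let $\rho_x(\psi)$ be the positive trace class operator on $\HH_x$ with $\Tr(\rho_x(\psi)X)=\langle\psi,X\psi\rangle$ for $X\in x$. Put $s_x(\psi):=\Vert\rho_x(\psi)\Vert^{1/2}$, the largest Schmidt coefficient. By the Schmidt decomposition $s_x(\psi)$ is the supremum of $\vert\langle\alpha\otimes\beta,\psi\rangle\vert$ over norm one $\alpha\in\HH_x$, $\beta\in\HH_{x'}$. So $s_x$ is a norm dominated by $\Vert\cdot\Vert$. Also
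\begin{equation}\label{eq:purity}
s_x(\psi)^4\leq\Tr\rho_x(\psi)^2\leq\Vert\psi\Vert^2s_x(\psi)^2,
\end{equation}
and $d_k(\psi;x)$ is the minimum of $\Vert\psi-E\psi\Vert$ over the projections $E\in x$ of rank at most $k$. For fixed $x$ it decreases to $0$ as $k\to\infty$.

\subsection{Fock factorizations}\label{sub:fock}
Let $\DD$ be an abelian von Neumann algebra on a Hilbert space $\KK$ (possibly zero). Let $a$ range over its minimal projections and put $c:=\id-\sum_aa$. Define
\[
\mathbf{\Gamma}(\KK):=\Gamma_s(c\KK)\otimes\bigotimes_a(\CC\oplus a\KK),
\]
where $\Gamma_s$ is the symmetric Fock space and the incomplete tensor product is stabilised by the vectors $1\oplus0$. For $f\in\KK$ let $\mathbf{e}(f)$ be the tensor product of the exponential vector of $cf$ with $\otimes_a(1\oplus af)$. These vectors are total, $\mathbf{e}(0)$ is the vacuum, and
\begin{equation}\label{eq:fock-product}
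\langle\mathbf{e}(f),\mathbf{e}(g)\rangle=\exp\langle f,cg\rangle\prod_a(1+\langle f,ag\rangle).
\end{equation}
For a projection $q\in\DD$ the rule $\mathbf{e}(f)=\mathbf{e}(qf)\otimes\mathbf{e}(q^\perp f)$ identifies $\mathbf{\Gamma}(\KK)$ with $\mathbf{\Gamma}(q\KK)\otimes\mathbf{\Gamma}(q^\perp\KK)$. Put $F_q:=\BB(\mathbf{\Gamma}(q\KK))\otimes\id$.

\begin{definition}
The set of all $F_q$ is the Fock factorization of $(\KK,\DD)$. A factorization is of Fock type if it is isomorphic to a Boolean subalgebra of a Fock factorization.
\end{definition}

For separable $\KK$ this is the notion of \cite{Vi}. The map $q\mapsto F_q$ is an isomorphism of Boolean algebras. It preserves arbitrary joins, so Fock factorizations are complete. Indeed, if $q_i\uparrow q$, then the vacuum projections of the $F_{q_i}$ decrease to that of $F_q$, and the vacuum is cyclic for $\lor_iF_{q_i}$ in $\mathbf{\Gamma}(q\KK)$; hence $\lor_iF_{q_i}=F_q$.

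\section{Spectrum of a factorization without a unit}\label{sec:spectrum}

\subsection{Counting}
Call a family $(E_x)_{x\in\FFF}$ of projections on a Hilbert space \emph{multiplicative} if $E_0=\id$ and $E_{x\lor y}=E_xE_y$ for disjoint $x,y$. The $E_x$ then commute and decrease in $x$. One may think of $E_x$ as the event that a random closed subset of the Stone space misses $x$. For a partition $P$ of $x$ put
\[
N_P:=\sum_{p\in P}(\id-E_p).
\]
These operators commute, have spectrum in $\NN_0$, and increase under refinement. We may therefore define projections
\[
E^{(k)}_x:=\lim_P1_{[0,k]}(N_P),\qquad E^\fin_x:=\lim_{k\to\infty}E_x^{(k)},
\]
the first limit being decreasing and the second increasing. Note that $E_x^{(0)}=E_x$. For disjoint $x,y$ we have $E_x^{(k)}E_y^{(k)}\leq E_{x\lor y}^{(2k)}\leq E_x^{(2k)}E_y^{(2k)}$, so $(E^\fin_x)_{x\in\FFF}$ is again multiplicative.

\begin{lemma}\label{lem:count}
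Let $(E_x)_{x\in\FFF}$ be multiplicative and let $\zeta$ be a vector. Given $t\in(0,1)$ and a partition $P$ of $x$, let $Y$ be the join of a random subset of $P$ that contains each cell with probability $t$, independently.
\begin{enumerate}[(i)]
\item\label{count:1} If $E_1^\fin\zeta=\zeta$, then $E_{x_n}\zeta\to\zeta$ for every disjoint sequence $(x_n)$.
\item\label{count:2} $\lim_{t\downarrow0}\lim_P\EE\Vert(E_Y-E_x^\fin)\zeta\Vert^2=0$.
\item\label{count:3} $\EE\Vert E_{x\backslash Y}\zeta\Vert^2\leq\Vert E_x\zeta\Vert^2+t\Vert\zeta\Vert^2$.
\item\label{count:4} There is a net of disjoint pairs $(y_i,z_i)$ in $\FFF$ with $E_{y_i}\to E_1^\fin$ and $E_{z_i}\to E_1^\fin$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{count:1}. If $\zeta\in\ran E_1^{(k)}$, then $\sum_n\Vert\zeta-E_{x_n}\zeta\Vert^2\leq k\Vert\zeta\Vert^2$. Such vectors are dense in $\ran E_1^\fin$.

\ref{count:2}. Write $G:=E_x^\fin$. By independence
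\[
\EE E_Y=(1-t)^{N_P}=\sum_{k\geq0}t(1-t)^k1_{[0,k]}(N_P),
\]
which tends along $P$ to $T_t:=\sum_{k\geq0}t(1-t)^kE_x^{(k)}\leq G$. Since $(E_Y-G)^2=G(\id-E_Y)+(\id-G)E_Y$, the inner limit equals $\langle\zeta,(G-T_t)\zeta\rangle$. Finally $T_t\to G$ as $t\downarrow0$.

\ref{count:3}. $\EE E_{x\backslash Y}=t^{N_P}\leq E_x+t\id$.

\ref{count:4}. Assign each cell of a partition of $1$ independently to $y$, to $z$, or to neither, with probabilities $t,t,1-2t$. Both $y$ and $z$ have the law of $Y$. By \ref{count:2}, for any finitely many vectors and any tolerance there is an outcome for which both $E_y$ and $E_z$ approximate $E_1^\fin$ on these vectors.
\end{proof}

\subsection{The flips}
For $x\in\FFF$ let $U_x\in x\bar\otimes x$ be the self-adjoint unitary on $\HH\otimes\HH$ that exchanges the two copies of $\HH_x$. Then $U_xU_y=U_{x\triangle y}$ and
\begin{equation}\label{eq:swap}
\langle\psi\otimes\theta,U_x(\psi\otimes\theta)\rangle=\Tr(\rho_x(\psi)\rho_x(\theta)).
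\end{equation}
Let $\Pi_x\in x\bar\otimes x$ project onto the vectors fixed by all $U_y$, $y\leq x$. This is a multiplicative family. For a partition $P$ of $x$, the projection $S_P:=\prod_{p\in P}\frac12(\id+U_p)$ is the average of the $U_y$ over all joins $y$ of cells of $P$, and $S_P\downarrow\Pi_x$. Consequently
\begin{equation}\label{eq:average}
\Vert\Pi_x\zeta-\zeta\Vert\leq\sup_{y\leq x}\Vert U_y\zeta-\zeta\Vert\leq2\Vert\Pi_x\zeta-\zeta\Vert,\qquad\inf_{y\leq x}\langle\zeta,U_y\zeta\rangle\leq\Vert\Pi_x\zeta\Vert^2.
\end{equation}
The same holds after tensoring with a further Hilbert space.

\begin{definition}
We set $Q_x:=\Pi_x^\fin\in x\bar\otimes x$ and $Q:=Q_1$.
\end{definition}

Thus $Q_x$ is to $\FFF_x$ what $Q$ is to $\FFF$. Also $\Pi_1\leq Q$, and $Q$ commutes with the full flip $U_1$. On $\HH^{\otimes3}$ superscripts will indicate the two copies on which an operator acts.

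\begin{proposition}\label{prop:three}
The projections $Q^{12},Q^{13},Q^{23}$ commute, and the product of any two of them is dominated by the third. There is an abelian von Neumann algebra $\ZZ$ on $\HH$ that contains the operators $T_{a,b}$, $a,b\in\HH$, given by $\langle\theta,T_{a,b}\eta\rangle=\langle\theta\otimes a,Q(\eta\otimes b)\rangle$, and for which $Q\in\ZZ\bar\otimes\ZZ$.
\end{proposition}
\begin{proof}
Take the net of Lemma~\ref{lem:count}\ref{count:4} for $\Pi$. As $y_i$ and $z_i$ are disjoint, $\Pi_{y_i}^{12}$ commutes with $\Pi_{z_i}^{13}$. In the limit $Q^{12}$ commutes with $Q^{13}$.

Let $\zeta$ be fixed by $Q^{12}$ and $Q^{13}$. From $U_y^{23}=U_y^{12}U_y^{13}U_y^{12}$ and \eqref{eq:average} we get
\[
\Vert\Pi_{y_i}^{23}\zeta-\zeta\Vert\leq4\Vert\Pi_{y_i}^{12}\zeta-\zeta\Vert+2\Vert\Pi_{y_i}^{13}\zeta-\zeta\Vert\to0,
\]
so $Q^{23}\zeta=\zeta$. The other cases follow by permuting the copies.

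Taking matrix elements of $Q^{12}Q^{13}=Q^{13}Q^{12}$ in the second and third copy shows that the $T_{a,b}$ commute with each other. They form a self-adjoint set, so they generate an abelian von Neumann algebra $\ZZ$. Now $Q$ commutes with $\ZZ'\otimes\id$ and, by symmetry, with $\id\otimes\ZZ'$. Hence $Q\in(\ZZ'\bar\otimes\ZZ')'=\ZZ\bar\otimes\ZZ$.
\end{proof}

\subsection{Sectors}
For non-zero $\psi,\theta\in\HH$ write $\psi\sim\theta$ if $Q$ fixes $\psi\otimes\theta$. This relation is symmetric. It is transitive, by Proposition~\ref{prop:three} applied to a product of three vectors. It need not be reflexive.

\begin{definition}
A sector is a closed subspace of the form $\{\theta\in\HH:Q(\psi\otimes\theta)=\psi\otimes\theta\}$ with $\psi\sim\psi$.
\end{definition}

A factorizable vector $v$ lies in a sector, because $v\otimes v$ is fixed by all flips.

\begin{proposition}\label{prop:sectors}
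Distinct sectors are orthogonal. If $a\in\HH$ is orthogonal to all sectors, then $Q(b\otimes a)=0=Q(a\otimes b)$ for all $b\in\HH$.
\end{proposition}
\begin{proof}
The sector of a norm one $\psi$ is the eigenspace of the positive contraction $T_{\psi,\psi}\in\ZZ$ for the eigenvalue $1$. So the projections onto sectors commute. By transitivity distinct sectors meet in $\{0\}$, hence they are orthogonal.

Suppose $Q(b\otimes a)\neq0$ with $a,b$ of norm one. As $\ZZ$ is abelian, there are probabilities $\sigma,\nu$ with $\overline{\ZZ b}=\mathrm{L}^2(\sigma)$ and $\overline{\ZZ a}=\mathrm{L}^2(\nu)$, where $b$ and $a$ are the constant functions $1$ and $\ZZ$ acts by multiplications. Since $Q\in\ZZ\bar\otimes\ZZ$, it acts on $\mathrm{L}^2(\sigma\times\nu)$ as the indicator of a set $R$ of positive measure, and on $\mathrm{L}^2(\nu\times\nu)$ as the indicator of a set $R_0$. The inequality $Q^{12}Q^{13}\leq Q^{23}$ reads
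\[
1_R(s,t)1_R(s,u)\leq1_{R_0}(t,u)\quad\text{for $(\sigma\times\nu\times\nu)$-a.e. }(s,t,u).
\]
By Fubini's theorem some section $R_s$ has $\nu(R_s)>0$ and $R_s\times R_s\subset R_0$ almost everywhere. Then $\theta:=1_{R_s}\in\overline{\ZZ a}$ satisfies $\theta\sim\theta$ and $\langle a,\theta\rangle>0$. So $a$ is not orthogonal to all sectors. The case of $Q(a\otimes b)$ is symmetric.
\end{proof}

\section{Fock form of the sectors}\label{sec:sectors}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:structure}
Let $\FFF$ be any type I factorization of any non-zero Hilbert space $\HH$.
\begin{enumerate}[(i)]
\item\label{str:1} $\HH_\cl$ is the orthogonal sum of the sectors. Each sector contains a factorizable vector $\Omega$ and, for any such $\Omega$, is the closed span of the factorizable vectors not orthogonal to $\Omega$.
\item\label{str:2} The compressions of the members of $\FFF$ to a sector form a factorization of Fock type.
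\item\label{str:3} For $\psi\in\HH$, we have $\psi\perp\HH_\cl$ iff $\inf_{x\in\FFF}s_x(\psi)=0$. Moreover,
\begin{equation}\label{eq:distance}
\dist(\psi,\HH_\cl)=\lim_{k\to\infty}\sup_{x\in\FFF}d_k(\psi;x).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{A factorizable vector in each sector}
The next lemma is the simple bound for the product test from \cite{SW}. We include its proof, following that paper, to show that the factors need not be finite-dimensional.

\begin{lemma}\label{lem:test}
Let $\psi$ be a norm one vector of $\HH_1\otimes\cdots\otimes\HH_n$. Let $\omega(\psi)$ be the supremum of $\vert\langle v,\psi\rangle\vert^2$ over elementary tensors $v$ of norm one, and let $S$ project onto the vectors fixed by all $n$ partial flips. Then $\tau(\psi):=\Vert S(\psi\otimes\psi)\Vert^2\leq\frac23+\frac13\omega(\psi)^2$.
\end{lemma}
\begin{proof}
The case $n=1$ is trivial. For $n>1$ take a Schmidt decomposition $\psi=\sum_i\sqrt{\lambda_i}\,a_i\otimes b_i$ with $a_i\in\HH_1$ and $\lambda_1$ largest, and put $\sigma:=\sum_i\lambda_i^2$. Symmetrizing $\psi\otimes\psi$ in the first factor leaves mutually orthogonal terms indexed by $i\leq j$, of squared norm $\lambda_i\lambda_j$. They stay orthogonal when the other factors are symmetrized. Hence
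\[
\tau(\psi)\leq\lambda_1^2\tau(b_1)+\sum_{i\geq2}\lambda_i^2+\sum_{i<j}\lambda_i\lambda_j=\lambda_1^2(\tau(b_1)-1)+\tfrac12(1+\sigma).
\]
By induction and $\lambda_1\omega(b_1)\leq\omega(\psi)$, this is at most $\frac13\omega(\psi)^2+\frac12+\frac16(3\sigma-2\lambda_1^2)$. Finally $3\sigma-2\lambda_1^2\leq1$: use $\sigma\leq\lambda_1$ if $\lambda_1\leq\frac12$, and $\sigma\leq\lambda_1^2+(1-\lambda_1)^2$ otherwise.
\end{proof}

\begin{proposition}\label{prop:exists}
If $\psi\sim\psi$, then $\Omega\sim\psi$ for some factorizable $\Omega$.
\end{proposition}
\begin{proof}
Let $\Vert\psi\Vert=1$ and $\xi:=\psi\otimes\psi$. Call $z\in\FFF$ small if $\Vert\Pi_z\xi\Vert^2\geq\frac34$.

\emph{Step 1.} Every ultrafilter $\mathfrak{s}$ of $\FFF$ has a member $y$ such that all $z\leq y$ with $z\notin\mathfrak{s}$ are small. For otherwise, starting from $y_1=1$, we could choose non-small $z_n\leq y_n$ outside $\mathfrak{s}$ and continue with $y_{n+1}:=y_n\backslash z_n\in\mathfrak{s}$. The $z_n$ would be disjoint, contradicting Lemma~\ref{lem:count}\ref{count:1}.

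Finitely many of these $y$ cover the Stone space. Making them disjoint, we get a partition $P_0$ of $1$ such that, for each $y\in P_0$,
\begin{equation}\label{eq:nearly-small}
\text{every partition of $y$ has a cell $p$ for which $y\backslash p$ is small.}
\end{equation}
(Take the cell lying in the relevant ultrafilter, if there is one, and any cell otherwise.)

\emph{Step 2.} Fix $y\in P_0$ and an orthonormal basis $(w_j)$ of $\HH_{y'}$. Expand each $\theta\in\HH$ as $\sum_j\theta_j\otimes w_j$ with $\theta_j\in\HH_y$. We claim that $\FFF_y$ has a factorizable vector $u_y$ that is not orthogonal to some $\psi_j$.

Let $P$ be a partition of $y$, take $p$ as in \eqref{eq:nearly-small}, and put $z:=y\backslash p$. Then $R:=(P\backslash\{p\})\cup\{z'\}$ is a partition of $1$. The vector $S_{P\backslash\{p\}}\xi$ is fixed by $U_z$ and by $U_1$, hence by $U_{z'}$. Therefore
\[
\Vert S_R\xi\Vert^2=\Vert S_{P\backslash\{p\}}\xi\Vert^2\geq\Vert\Pi_z\xi\Vert^2\geq\tfrac34.
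\]
Lemma~\ref{lem:test} gives a norm one elementary tensor $v^P$ of $\otimes_{r\in R}\HH_r$ with $\vert\langle\psi,v^P\rangle\vert\geq\frac12$. As $\HH_{z'}=\HH_p\otimes\HH_{y'}$, every $v^P_j$ is a (possibly zero) elementary tensor of $\otimes_{q\in P}\HH_q$.

Let $v$ be a weak cluster point of the net $(v^P)$. Then $\langle\psi,v\rangle\neq0$, so $\langle\psi_j,v_j\rangle\neq0$ for some $j$. For any $x\leq y$ the vectors $v_j^P$ are eventually elementary in $\HH_x\otimes\HH_{y\backslash x}$. The elementary tensors form a weakly closed set, being defined by the vanishing of $2\times2$ minors. So $u_y:=v_j$ is as claimed.

\emph{Step 3.} Since $Q\leq Q_y$, the projection $Q_y$ fixes $\xi$, hence every $\psi_i\otimes\psi_j$. So all $\psi_j$ lie in one sector of $\FFF_y$. The factorizable vector $u_y$ lies in a sector of $\FFF_y$ too, and by Proposition~\ref{prop:sectors} it is the same one. Put $\Omega:=\otimes_{y\in P_0}u_y$, a factorizable vector of $\FFF$. Then $\Omega\otimes\psi$ is fixed by each $Q_y$, $y\in P_0$, and so by their product $Q$.
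\end{proof}

\subsection{The exponential map}
Fix a norm one factorizable vector $\Omega$, with sector $\LL$. Let $V_x\in x$ be the rank one projection onto $\Omega_x$. The family $(V_x)$ is multiplicative, and in this subsection $N_P$ refers to it. We identify $\HH_x$ with $\HH_x\otimes\Omega_{x'}=\ran V_{x'}$, so that $\Omega_x=\Omega$.

Put $\KK:=\ran(V_1^{(1)}-V_1)$. This is the space of vectors on which $N_P=1$ for all partitions $P$ of $1$. Hence
\[
\pi(x):=(\id-V_x)\vert_\KK=V_{x'}\vert_\KK
\]
defines a Boolean homomorphism from $\FFF$ into the projections of $\KK$. Its values have the ranges
\begin{equation}\label{eq:local-chaos}
\pi(x)\KK=\ran\big((V_x^{(1)}-V_x)V_{x'}\big)\subset\HH_x\ominus\CC\Omega.
\end{equation}
Let $\DD$ be the abelian von Neumann algebra generated by $\pi(\FFF)$, and write $f_x:=\pi(x)f$.

\begin{proposition}\label{prop:exp}
For $f\in\KK$ the limit $\Exp f:=\lim_P\otimes_{p\in P}(\Omega+f_p)$ over partitions of $1$ exists. It is a factorizable vector with $\langle\Omega,\Exp f\rangle=1$. The rule $\Exp f\mapsto\mathbf{e}(f)$ extends to a unitary from $\LL$ onto $\mathbf{\Gamma}(\KK)$, which carries the compression of each $x\in\FFF$ onto $F_{\pi(x)}$.
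\end{proposition}
\begin{proof}
\emph{Existence.} Write $\Exp_Pf$ for the term of the net. If $R$ refines $P$, then $\Exp_Rf=\otimes_{p\in P}(\Omega+f_p+h_p)$, where $h_p\in\HH_p$ is orthogonal to $\Omega$ and to $f_p$. Thus $\Exp_Rf-\Exp_Pf\perp\Exp_Pf$. Since
\[
\Vert\Exp_Pf\Vert^2=\prod_{p\in P}(1+\Vert f_p\Vert^2)\leq\exp\Vert f\Vert^2,
\]
the net is Cauchy. Clearly $\langle\Omega,\Exp f\rangle=1$, and $\Exp f=\otimes_{p\in P}\Exp f_p$ for all $P$. So $\Exp f$ is factorizable, and it lies in $\LL$ by Proposition~\ref{prop:sectors}. Taking $P=\{1\}$ above gives $\Vert\Exp f-\Omega-f\Vert^2\leq\exp\Vert f\Vert^2-1-\Vert f\Vert^2$, whence
\begin{equation}\label{eq:derivative}
t^{-1}(\Exp(tf)-\Omega)\to f\quad\text{as }t\downarrow0.
\end{equation}

\emph{Totality in $\LL$.} Lemma~\ref{lem:count}\ref{count:4}, applied to the family $\Pi_x\oplus V_x$, gives a net $(y_i)$ with $\Pi_{y_i}\to Q$ and $V_{y_i}\to V_1^\fin$. For $\theta\in\LL$, by \eqref{eq:swap} and \eqref{eq:average},
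\[
\langle\theta,V_{y_i}\theta\rangle=\langle\Omega\otimes\theta,U_{y_i}(\Omega\otimes\theta)\rangle\to\Vert\theta\Vert^2.
\]
So $\LL\subset\ran V_1^\fin$.

With $V_1^{(-1)}:=0$ we have $V_1^{(k)}-V_1^{(k-1)}=\lim_PV_1^{(k)}1_{\{k\}}(N_P)$ for $k\geq0$. Moreover,
\[
V_1^{(k)}1_{\{k\}}(N_P)\leq\sum_{A\subset P,\ \vert A\vert=k}\ \prod_{p\in A}(V_p^{(1)}-V_p)\prod_{p\in P\backslash A}V_p.
\]
Indeed, if exactly $k$ cells of $P$ are counted and no refinement counts more than $k$, then within each counted cell no refinement counts more than one. By \eqref{eq:local-chaos} the range of the summand indexed by $A$ is the closed span of the vectors $(\otimes_{p\in A}f_p)\otimes(\otimes_{p\notin A}\Omega)$, $f\in\KK$. By \eqref{eq:derivative} such a vector is a limit of linear combinations of the $\Exp(t\sum_{p\in B}f_p)$, $B\subset A$. Thus the $\Exp f$ are total in $\LL$.

\emph{Inner products.} Let $f,g\in\KK$. The additive function $x\mapsto\langle f,\pi(x)g\rangle$ has variation at most $\Vert f\Vert\Vert g\Vert$, so it extends to a complex Radon measure $\mu$ on the Stone space $X$. For $\mathfrak{s}\in X$ put $a_{\mathfrak{s}}:=\inf_{x\in\mathfrak{s}}\pi(x)$. The non-zero $a_{\mathfrak{s}}$ are precisely the minimal projections of $\DD$, and $\mu(\{\mathfrak{s}\})=\langle f,a_{\mathfrak{s}}g\rangle$. So the diffuse part of $\mu$ has total mass $\langle f,cg\rangle$, with $c$ as in Subsection~\ref{sub:fock}.

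Given $\epsilon\in(0,\frac14)$, choose a finite $W\subset X$ with $\sum_{\mathfrak{s}\notin W}\vert\mu(\{\mathfrak{s}\})\vert<\epsilon$. By regularity and compactness, all sufficiently fine partitions $P$ have three properties: they separate the points of $W$; the cells meeting $W$ carry total $\vert\mu\vert$-mass less than $\epsilon$ off $W$; and every other cell has $\vert\mu\vert$-mass less than $2\epsilon$. Now consider
\[
\langle\Exp_Pf,\Exp_Pg\rangle=\prod_{p\in P}(1+\mu(p)).
\]
The cells meeting $W$ contribute $\prod_{\mathfrak{s}\in X}(1+\mu(\{\mathfrak{s}\}))+O(\epsilon)$. The others contribute $\exp(\langle f,cg\rangle+O(\epsilon))$, as one sees by taking logarithms. The implied constants depend only on $\vert\mu\vert(X)$. Hence $\langle\Exp f,\Exp g\rangle$ is given by \eqref{eq:fock-product}, and the unitary exists.

Finally let $\LL_x\subset\HH_x$ be the closed span of the $\Exp f_x$, $f\in\KK$. Then $\LL=\LL_x\otimes\LL_{x'}$, so $x$ compresses to $\BB(\LL_x)\otimes\id$. The unitary carries this algebra onto $F_{\pi(x)}$, since it sends $\Exp f_x\otimes\Exp f_{x'}$ to $\mathbf{e}(f_x)\otimes\mathbf{e}(f_{x'})$.
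\end{proof}

\subsection{The distance formula}
\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Items \ref{str:1} and \ref{str:2} follow from Propositions~\ref{prop:sectors}, \ref{prop:exists} and~\ref{prop:exp}. Applied to $\FFF_x$, Item \ref{str:1} and Proposition~\ref{prop:sectors} also give
\begin{equation}\label{eq:QC}
Q_x\leq C_x\otimes C_x,\quad x\in\FFF.
\end{equation}

If $\psi\perp\HH_\cl$, then $Q(\psi\otimes\psi)=0$ and so $\Pi_1(\psi\otimes\psi)=0$. By \eqref{eq:average}, \eqref{eq:swap} and \eqref{eq:purity}, $\inf_xs_x(\psi)=0$. Conversely, $s_x(\psi)\geq\vert\langle v,\psi\rangle\vert$ for all $x$ and all norm one factorizable $v$.

In \eqref{eq:distance} the inequality ``$\geq$'' is clear, since a sum of $k$ factorizable vectors is a sum of $k$ elementary tensors for every $x$. For ``$\leq$'' let $\eta$ be the component of $\psi$ orthogonal to $\HH_\cl$. If $E\in x$ is a projection of rank at most $k$, then $\Vert E\eta\Vert\leq\sqrt{k}\,s_x(\eta)$. Hence
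\[
\Vert\eta\Vert\,\Vert\psi-E\psi\Vert\geq\vert\langle\eta,\psi-E\psi\rangle\vert\geq\Vert\eta\Vert^2-\sqrt{k}\,s_x(\eta)\Vert\psi\Vert.
\]
As $\inf_xs_x(\eta)=0$, we get $\sup_xd_k(\psi;x)\geq\Vert\eta\Vert$ for every $k$.
\end{proof}

\section{Characterizations of Fock type without a unit}\label{sec:characterization}

\begin{theorem}\label{thm:fock}
For a type I factorization $\FFF$ of an arbitrary non-zero Hilbert space $\HH$ the following are equivalent.
\begin{enumerate}[(A)]
\item\label{A} $\FFF$ is contained in a complete type I factorization of $\HH$.
\item\label{B} Every disjoint sequence in $\FFF$ has a subsequence whose join is a type I factor.
\item\label{C} $s_{x_n}(\psi)\to\Vert\psi\Vert$ for every $\psi\in\HH$ and every disjoint sequence $(x_n)$ in $\FFF$.
\item\label{D} There is a factorizable $\Omega$ such that the factorizable vectors not orthogonal to $\Omega$ are total; that is, $\HH$ is a sector.
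\item\label{E} $\FFF$ is of Fock type.
\end{enumerate}
\end{theorem}

Condition \ref{D} can fail in two ways: either $\HH_\cl\neq\HH$, or there are two sectors. We show that each failure is witnessed by a disjoint sequence, and then assemble the proof in Subsection~\ref{sub:assemble}.

\subsection{Wild sequences}
\begin{definition}
A disjoint sequence $(x_n)$ in $\FFF$ is wild if there are a norm one $\psi\in\HH$ and vectors $\psi_n$ with $\Vert\psi-\psi_n\Vert\leq\frac14$ and $s_{x_n}(\psi_n)\to0$.
\end{definition}

\begin{proposition}\label{prop:wild}
If $\HH_\cl\neq\HH$, then there is a wild sequence.
\end{proposition}
\begin{proof}
Take a norm one $\psi\perp\HH_\cl$. We construct $1=z_1\geq z_2\geq\cdots$ in $\FFF$ with $\Vert C_{z_n}\psi\Vert<\frac14$, together with $x_n\leq z_n\backslash z_{n+1}$. Note that $C_1\psi=0$.

Given $z_n$, put $\psi_n:=\psi-C_{z_n}\psi$. Choose $\epsilon\in(0,1/n)$ with $\Vert C_{z_n}\psi\Vert^2+\epsilon<\frac1{16}$. By \eqref{eq:QC}, $Q_{z_n}(\psi_n\otimes\psi_n)=0$. Apply Lemma~\ref{lem:count}\ref{count:2} to $\Pi$ and Lemma~\ref{lem:count}\ref{count:3} to $C$, both with $x=z_n$. For small $t$ and a fine enough partition of $z_n$ they give
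\[
\EE\Big[\Vert\Pi_Y(\psi_n\otimes\psi_n)\Vert^2+\big(\Vert C_{z_n\backslash Y}\psi\Vert^2-\Vert C_{z_n}\psi\Vert^2\big)\Big]<\epsilon.
\]
Both summands are non-negative, so both are less than $\epsilon$ for some value $y$ of $Y$. Put $z_{n+1}:=z_n\backslash y$. By \eqref{eq:average}, \eqref{eq:swap} and \eqref{eq:purity} there is $x_n\leq y$ with $s_{x_n}(\psi_n)^4<1/n$.
\end{proof}

To exclude wild sequences we bound the entanglement across one cut by that across two others. The estimate is a relative of the weak monotonicity of quantum entropy and of the rank inequalities of \cite{CHLW}.

\begin{lemma}\label{lem:four}
Let $x,a,b$ be type I factors on $\HH$, not necessarily in $\FFF$, with $x\subset a\cap b$ and $a\cap x'\subset b'$. Let $E\in a$ and $G\in b'$ be projections of finite ranks $m$ and $l$. Then $\Vert EG\theta\Vert\leq ml\,s_x(\theta)$ for all $\theta\in\HH$.
\end{lemma}
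\begin{proof}
By the triangle inequality we may assume $m=l=1$. The type I factors $x$, $a\cap x'$, the relative commutant of $a\cap x'$ in $b'$, and $b\cap x'$ give a decomposition $\HH=\HH_x\otimes\mathcal{G}_1\otimes\mathcal{G}_2\otimes\mathcal{G}_3$ with $a=\BB(\HH_x\otimes\mathcal{G}_1)$ and $b'=\BB(\mathcal{G}_1\otimes\mathcal{G}_2)$. Let $(u_i)$ be an orthonormal basis of $\mathcal{G}_1$. Let $E$ and $G$ project onto the norm one vectors $\alpha=\sum_i\alpha_i\otimes u_i$ and $\gamma=\sum_iu_i\otimes\gamma_i$. Write $\langle\cdot\vert$ for partial inner products. Then
\[
EG\theta=\alpha\otimes\sum_i\gamma_i\otimes\langle\gamma\vert\langle\alpha_i\vert\theta,
\]
and $\Vert\langle\gamma\vert\langle\alpha_i\vert\theta\Vert\leq\Vert\langle\alpha_i\vert\theta\Vert\leq\Vert\alpha_i\Vert s_x(\theta)$. Finally $\sum_i\Vert\gamma_i\Vert\Vert\alpha_i\Vert\leq1$ by Cauchy--Schwarz.
\end{proof}

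\begin{proposition}\label{prop:tame}
If $\FFF$ has the countable separation property, or satisfies \ref{B}, then there is no wild sequence.
\end{proposition}
\begin{proof}
Suppose $(x_n)$ is wild, with $\psi$ and $\psi_n$ as in the definition. Split $\NN$ into infinite sets $I_k$, $k\in\NN$. We first choose infinite $J_k\subset I_k$ and type I factors $a_k$ containing all $x_n$, $n\in J_k$.
\begin{itemize}
\item Under countable separation take $J_k=I_k$ and $c_k\in\FFF$ with $x_n\leq c_k$ for $n\in I_k$ and $x_n\leq c_k'$ for $n\notin I_k$. Put $a_k:=c_k\backslash(c_1\lor\cdots\lor c_{k-1})$. The $a_k$ are pairwise disjoint.
\item Under \ref{B} choose $J_k$ so that $a_k:=\lor_{n\in J_k}x_n$ is a type I factor.
\end{itemize}
Let $E_k\in a_k$ be a projection of finite rank $m_k$ with $\Vert\psi-E_k\psi\Vert\leq\frac14$. Then pick $n_k\in J_k$ so large that
\begin{equation}\label{eq:hump}
k\,m_k\,s_{x_{n_k}}(\psi_{n_k})<\tfrac14.
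\end{equation}
Next we find a type I factor $b$ such that, for infinitely many $k$,
\begin{equation}\label{eq:b}
x_{n_k}\subset b\quad\text{and}\quad a_k\cap x_{n_k}'\subset b'.
\end{equation}
\begin{itemize}
\item Under countable separation, let $b$ separate the $x_{n_k}$ from the $a_k\backslash x_{n_k}$.
\item Under \ref{B}, let $b$ be the join of a subsequence of $(x_{n_k})_k$ that generates a type I factor. Here $a_k\cap x_{n_k}'=\lor_{n\in J_k\backslash\{n_k\}}x_n$, which commutes with $b$.
\end{itemize}
Let $G\in b'$ be a projection of finite rank with $\Vert\psi-G\psi\Vert\leq\frac14$. Take $k$ satisfying \eqref{eq:b} and exceeding the rank of $G$. Then
\[
\Vert E_kG\psi_{n_k}-\psi\Vert\leq\Vert\psi_{n_k}-\psi\Vert+\Vert G\psi-\psi\Vert+\Vert E_k\psi-\psi\Vert\leq\tfrac34,
\]
so $\Vert E_kG\psi_{n_k}\Vert\geq\frac14$. This contradicts Lemma~\ref{lem:four} and \eqref{eq:hump}.
\end{proof}

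\subsection{Two sectors}
For norm one factorizable $v,w$ put $g(x):=\vert\langle v_x,w_x\rangle\vert^2$. Then $g(x\lor y)=g(x)g(y)$ for disjoint $x,y$, and in particular $g$ is non-increasing.

\begin{lemma}\label{lem:two}
If $v$ and $w$ lie in distinct sectors, then there is a disjoint sequence $(x_n)$ with $g(x_n)\leq\exp(-1)$ for all $n$.
\end{lemma}
\begin{proof}
Let $m(x)\in[0,\infty]$ be the supremum of $\sum_{p\in P}(1-g(p))$ over the partitions $P$ of $x$. These sums increase under refinement, so $m$ is finitely additive. Put $\zeta:=v\otimes w$. By \eqref{eq:swap} and \eqref{eq:average}, $\Vert\Pi_p\zeta\Vert^2\geq\inf_{y\leq p}g(y)=g(p)$. So the counting operators of $\Pi$ satisfy $\langle\zeta,N_P\zeta\rangle\leq m(1)$. If $m(1)$ were finite, Markov's inequality would give $Q\zeta=\zeta$, that is $v\sim w$. Hence $m(1)=\infty$.

Whenever $m(z)=\infty$, choose a partition $P$ of $z$ with $\sum_{p\in P}(1-g(p))\geq2$, and a cell $p$ with $m(p)=\infty$. The other cells contribute at least $1$ to the sum, so $g(z\backslash p)\leq\exp(-1)$. Take $z\backslash p$ as the next term of the sequence and continue with $p$.
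\end{proof}

\subsection{The equivalences}\label{sub:assemble}
\begin{proof}[Proof of Theorem~\ref{thm:fock}]
The two forms of \ref{D} agree, and imply \ref{E}, by Theorem~\ref{thm:structure}. Since Fock factorizations are complete, \ref{E} implies \ref{A}. Trivially \ref{A} implies \ref{B}.

\ref{B} $\Rightarrow$ \ref{D}. Propositions~\ref{prop:wild} and~\ref{prop:tame} give $\HH_\cl=\HH$. Suppose there are two sectors, and take $v,w$ and $(x_n)$ as in Lemma~\ref{lem:two}. Passing to a subsequence, we may assume that $M:=\lor_nx_n$ is a factor. Let $X$ be a weak cluster point of the sequence of projections $\vert v_{x_n}\rangle\langle v_{x_n}\vert\in x_n$. It belongs to $M$ and commutes with every $x_n$, so it is a scalar. But $\langle v,Xv\rangle=1$ and $\langle w,Xw\rangle\leq\exp(-1)$, a contradiction.

\ref{D} $\Rightarrow$ \ref{C}. Here $Q=\id$. By Lemma~\ref{lem:count}\ref{count:1} and \eqref{eq:average}, $U_{x_n}\to\id$. Now use \eqref{eq:swap} and \eqref{eq:purity}.

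\ref{C} $\Rightarrow$ \ref{D}. Along a wild sequence $\limsup_ns_{x_n}(\psi)\leq\frac14$, so there is none, and $\HH_\cl=\HH$. Suppose there are two sectors, and take $v,w$ and $(x_n)$ as in Lemma~\ref{lem:two}. Each $x_n'$ dominates infinitely many terms of the sequence, so $g(x_n')=0$. For the norm one vector $\psi:=(v+w)/\sqrt2$ it follows that
\[
\rho_{x_n}(\psi)=\tfrac12\big(\vert v_{x_n}\rangle\langle v_{x_n}\vert+\vert w_{x_n}\rangle\langle w_{x_n}\vert\big).
\]
Its norm is $\frac12(1+g(x_n)^{1/2})$, which stays away from $1$. This contradicts \ref{C}.
\end{proof}

\begin{remark}
If $\FFF$ has a norm one factorizable vector $\Omega$, then ``type I'' may be omitted from \ref{B}. Indeed, for a disjoint sequence, $\inf_nV_{x_1\lor\cdots\lor x_n}$ is a non-zero minimal projection of $\lor_nx_n$. So Theorem~\ref{thm:fock} contains the equivalence of conditions (A), (B), (D) and (E) of \cite[Theorem~5.2]{Vi}, with separability removed.

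In general the omission is not allowed. Take the infinite tensor product of copies of $\CC^2\otimes\CC^2$ along a maximally entangled vector, and let $\FFF$ be generated by the copies of $\BB(\CC^2)$. The join of every disjoint sequence is a factor, yet \ref{C} fails.
\end{remark}

\section{Complete and order-complete type I factorizations}\label{sec:complete}

\subsection{The conjecture of Araki and Woods}
\begin{theorem}\label{thm:main}
Let $\FFF$ be a type I factorization of a non-zero Hilbert space $\HH$ of any dimension. Suppose that $\FFF$ has the countable separation property; for instance, that it is $\sigma$-complete as an abstract Boolean algebra. Then the factorizable vectors of $\FFF$ are total. If moreover $\dim\HH<2^{\aleph_0}$, then $\FFF$ is of Fock type.
\end{theorem}
\begin{proof}
Totality follows from Propositions~\ref{prop:wild} and~\ref{prop:tame}.

If $\FFF$ is not of Fock type, there are therefore two sectors. Take $v,w$ and $(x_n)$ as in Lemma~\ref{lem:two}. For $A\subset\NN$ choose $b_A\in\FFF$ with $x_n\leq b_A$ for $n\in A$ and $x_n\leq b_A'$ for $n\notin A$. Put $v^A:=v_{b_A}\otimes w_{b_A'}$. Then
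\[
\vert\langle v^A,v^B\rangle\vert^2=g(b_A\triangle b_B)\leq\prod_{n\in A\triangle B}g(x_n),
\]
which vanishes if $A\triangle B$ is infinite. So $\HH$ contains $2^{\aleph_0}$ orthonormal vectors.
\end{proof}

\begin{corollary}\label{cor:AW}
A type I factorization of an arbitrary non-zero Hilbert space is complete iff it is isomorphic to a Fock factorization. In that case its factorizable vectors are total.
\end{corollary}
\begin{proof}
Fock factorizations are complete. Conversely, let $\FFF$ be complete. By Theorem~\ref{thm:fock}, $\HH$ is a sector, so the factorizable vectors are total and Proposition~\ref{prop:exp} identifies $\FFF$ with $\{F_q:q\in\pi(\FFF)\}$. The map $q\mapsto F_q$ is injective and preserves arbitrary joins, so $\pi(\FFF)$ is closed under arbitrary suprema of projections. By a theorem of Bade \cite{Ba}, a Boolean algebra of projections with this property contains every projection of the von Neumann algebra it generates. Thus $\pi(\FFF)$ consists of all the projections of $\DD$.
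\end{proof}

\begin{example}
The bound on the dimension in Theorem~\ref{thm:main} is sharp. On $\HH=\ell^2(\{0,1\}^\NN)$, of dimension $2^{\aleph_0}$, the factors $\BB(\ell^2(\{0,1\}^A))\otimes\id$, $A\subset\NN$, form a type I factorization. As an abstract Boolean algebra it is $2^\NN$, which is complete. But \ref{C} fails for the singletons $A=\{n\}$ and the sum of the two basis vectors indexed by the constant sequences.
\end{example}

\subsection{Factors of arbitrary type}
The hypothesis of Theorem~\ref{thm:main} concerns only the order structure. It therefore passes to standard forms, and $\BB(\HH)$ can be replaced by any factor.

\begin{corollary}
Let $M$ be a factor. Let $\mathsf{B}$ be a set of subfactors of $M$ that is a Boolean algebra under intersection, join and relative commutant $x\mapsto x^c$. Suppose that multiplication identifies $x\bar\otimes x^c$ with $M$ for all $x\in\mathsf{B}$, and that $\mathsf{B}$ has the countable separation property. Then the normal functionals that are product functionals on every $x\bar\otimes x^c$ span a norm dense subspace of $M_*$, and there is a state among them.
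\end{corollary}
\begin{proof}
Put $M$ in standard form on $\HH$, with conjugation $J$. Standard forms are unique, and the tensor product of standard forms is standard (see \cite{Ha,Ta}). So for $x\in\mathsf{B}$ we have $\HH=\mathrm{L}^2(x)\otimes\mathrm{L}^2(x^c)$ and $J=J_x\otimes J_{x^c}$. Hence $\tilde x:=x\lor JxJ=\BB(\mathrm{L}^2(x))\otimes\id$.

The map $x\mapsto\tilde x$ preserves finite joins and turns relative commutants into commutants. It is injective, as $\tilde x\cap M=x$. Its image is thus a type I factorization to which Theorem~\ref{thm:main} applies. Every normal functional on $M$ is of the form $\langle\psi,\cdot\,\theta\rangle$, and it is a product functional when $\psi$ and $\theta$ are factorizable. The claims follow.
\end{proof}

\subsection{A finitary consequence}
As Theorem~\ref{thm:structure} assumes neither separability nor completeness, it applies to ultraproducts. The bound $R$ below is not effective.

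\begin{corollary}
Let $\tau_k\downarrow0$ and $\epsilon>0$. There is $R\in\NN$, depending on nothing else, with the following property. Let $\psi$ be a norm one vector in a tensor product of finitely many Hilbert spaces. Suppose $d_k(\psi;A)\leq\tau_k$ for all $k$ and all sets $A$ of tensor factors. Then $\psi$ is within $\epsilon$ of a sum of $R$ elementary tensors.
\end{corollary}
\begin{proof}
Otherwise there are $\psi_n\in\otimes_{i\in I_n}\HH_{n,i}$ satisfying the hypothesis and not within $\epsilon$ of any sum of $n$ elementary tensors. Fix a free ultrafilter on $\NN$. For $x=(x_n)$ in the Boolean algebra $\prod_n2^{I_n}$, let $\mathcal{G}_x$ be the Hilbert space ultraproduct of the spaces $\otimes_{i\in x_n}\HH_{n,i}$. For partitions $P$ of $x$ the subspaces $\otimes_{p\in P}\mathcal{G}_p$ of $\mathcal{G}_x$ decrease under refinement. Let $\HH_x$ be their intersection. It contains the classes of sequences of norm one elementary tensors, and $\HH_x=\otimes_{p\in P}\HH_p$. So the algebras $\BB(\HH_x)\otimes\id$ form a type I factorization of $\HH:=\HH_1$.

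Let $\psi$ be the class of $(\psi_n)$ and let $P$ be a partition of $1$. Cutting $\psi_n$ down by a projection of rank at most $k$ on each cell shows that $\psi$ is within $\vert P\vert\tau_k$ of $\otimes_{p\in P}\mathcal{G}_p$, for every $k$. Hence $\psi\in\HH$. Likewise $\psi$ is within $\tau_k$ of a sum of $k$ elementary tensors of $\mathcal{G}_x\otimes\mathcal{G}_{x'}$. Projecting onto $\HH_x\otimes\HH_{x'}$ gives $d_k(\psi;x)\leq\tau_k$. By \eqref{eq:distance}, $\psi$ is within $\epsilon/2$ of a finite sum of factorizable vectors.

Let $v$ be a norm one factorizable vector, represented by norm one vectors $v_n$. Choose $x_n\subset I_n$ minimizing $\Tr\rho_{x_n}(v_n)^2$. As $v$ is elementary for the cut $x=(x_n)$, these minima tend to $1$ along the ultrafilter. So do the averages $\tau(v_n)$ of Lemma~\ref{lem:test}, and hence so do the $\omega(v_n)$. Thus $v$ is represented by elementary tensors. Therefore, for some fixed $R$ and arbitrarily large $n$, $\psi_n$ is within $\epsilon$ of a sum of $R$ elementary tensors. This is a contradiction.
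\end{proof}

\subsection{A digression: a factorization that comes from no noise}
A noise Boolean algebra on a probability space \cite{Ts} gives the factorization of $\mathrm{L}^2$ consisting of the factors $\BB(\mathrm{L}^2(\mathcal{F}))\otimes\id$, with $\mathcal{F}$ running over its $\sigma$-fields; the constant function $1$ is a unit. \cite[Question~3.4]{Vi} asks whether every factorization with a unit, on a separable space, arises in this way. The presence of several sectors can prevent it.

\begin{example}
Let $W\subset\CC^2$ consist of an orthonormal eigenbasis of each of the three Pauli matrices. Put $\HH:=\oplus_{u\in W}\otimes_{n\in\NN}(\CC^2,u)$, a separable space. Let $x_n$ be $\BB(\CC^2)$ acting on the $n$-th factor of all summands simultaneously. The finite joins of the $x_n$ and their commutants form a type I factorization. The vectors $u^{\otimes\NN}$ are factorizable; take one of them, $u_0^{\otimes\NN}$, as the unit.

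Suppose this came from a noise under a probability $\mathbb{P}$. Each $x_n$ would contain a rank one projection $q_n$ acting as multiplication by the indicator of an event $A_n$. Pass to a subsequence along which $q_n\to q$ in $\BB(\CC^2)$. For $u\in W$ the squared modulus of $u^{\otimes\NN}$ is the density of a probability $\mathbb{P}_u\ll\mathbb{P}=\mathbb{P}_{u_0}$. Under $\mathbb{P}_u$ the $A_n$ are independent, with probabilities $\langle u,q_nu\rangle$. By the law of large numbers their frequency along the subsequence is $\langle u,qu\rangle$ almost surely under $\mathbb{P}_u$, and $\langle u_0,qu_0\rangle$ almost surely under $\mathbb{P}$. So $\langle u,qu\rangle$ does not depend on $u\in W$. This forces $q$ to be a scalar, which is impossible for a rank one projection.
\end{example}

The example is atomic. It does not address the corresponding question for continuous products over the real line \cite[Question~6d7]{Ts04}.

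\end{document}
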